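\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{Wave Propagation in Rough Underwater Waveguides without the Forward Scattering Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rough surface and bottom of a Pekeris waveguide couple each propagating mode to the other propagating modes, in both directions, and to a continuum of radiating and evanescent modes. In this paper we derive the long-range limit of the mode amplitudes from the Helmholtz equation itself, at every frequency and with all these couplings retained. The mean transmitted amplitude of a mode decays exponentially at an explicit rate, provided that its wavenumber is not a sum of three modal wavenumbers. This condition is automatic when the ratio of the sound speeds is at most $3$, and it cannot be dropped otherwise. We also obtain one high-frequency formula for the rates which is uniform over all the modes. The largest rates are of order $k^2$, and not of order $k^{5/2}$ as was previously stated.
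\end{abstract}

\section*{Introduction}

Sonar, imaging and communication in shallow water depend on the distance over which sound remains coherent. Surface waves and bottom relief are small compared with the depth, but their effects accumulate with range. They redistribute energy among the propagating modes and send part of it into the sea bed.

Perturbative formulas for these effects are classical \cite{kuperman,marcuse}. Their analysis by diffusion approximation goes back to \cite{kohler}; see also \cite{book,gomez11}. Rough boundaries were studied in \cite{alonso} for a bounded cross-section, and by Gomez \cite{gomez} for the Pekeris waveguide. The main theorem of \cite{gomez} asserts that the mean amplitudes decay exponentially, and estimates the rates at high frequency. It concerns a reduced model. The change of coordinates and the continuous spectrum are truncated, the coupling within the continuous spectrum is deleted, the backward waves are discarded, and the wavenumbers are assumed to be nondegenerate. Section 3.3 of \cite{gomez} explains why the removal of the backward waves, known as the forward scattering approximation, could not be justified there. Later works on open random waveguides \cite{borcea,dumaz} also describe forward-going amplitudes. Backscattering is retained in \cite{garniersolna} for a closed waveguide with interior fluctuations. For discrete strips, diffusion limits of the full transfer matrix are proved in \cite{bachmann,valko}, and in \cite{sadel} with finitely many evanescent channels. We know of no such result for the exact equation in the presence of a continuous transverse spectrum.

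In this paper we remove the simplifications of \cite{gomez}. We also allow Lipschitz boundaries, a jump of density, a weaker mixing rate and cutoff frequencies. Theorem \ref{thlimit} gives the joint limit in distribution of the forward and backward amplitudes. Theorem \ref{thmain} gives the mean amplitudes under a single nonresonance condition, which is needed by Proposition \ref{propres}. Theorem \ref{thhf} gives the high-frequency behavior of all the rates, and disproves the lower bound of order $k^{5/2}$ in \cite[Theorem 1.1]{gomez}. The proofs do not follow the radiating modes as an infinite-dimensional process. We eliminate the continuous spectrum exactly, which leaves finitely many equations with a nonlocal term. This term converges only weakly, but that is enough in a suitable fractional Sobolev space.

Section \ref{model} describes the model and states the main results. The boundaries are flattened in Section \ref{transf}, and the coupled mode equations are derived in Section \ref{coupling}. Section \ref{process} deals with their limit and with the mean amplitudes. The longer proofs are in the Appendix.

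\section{Waveguide Model and Main Results}\label{model}

Let $z$ be the range and $x$ the depth. The water, with sound speed $c_1$ and density $\rho_1$, occupies $V_s^\e(z)<x<d+V_b^\e(z)$. The half-space below it has sound speed $c_0>c_1$ and density $\rho_0$. At frequency $\omega$ we set
\[k=\omega/c_0,\quad n_1=c_0/c_1,\quad \theta=\sqrt{1-1/n_1^2},\quad \kappa=n_1k\theta,\quad m=\rho_1/\rho_0 .\]
The pressure is an $H^1_{loc}$ weak solution of
\begin{equation}\label{helm}
-\nabla\cdot(\mu_\e\nabla p)-k^2\mu_\e n_\e^2\,p=F_{0,1}-\partial_zF_{0,2}-\partial_xF_{0,3},\qquad p(z,V^\e_s(z))=0,
\end{equation}
where $(\mu_\e,n_\e)$ equals $(1,n_1)$ in the water and $(m,1)$ in the bottom. We write $(\mu,n)$ for the coefficients of the flat waveguide. The equation studied in \cite{gomez} is the case $m=1$. The source $F_0$ is deterministic and square integrable, with compact support in $\{z<0,\ 0\le x\le 2d\}$. A point source in the water reduces to this case after multiplying $p$ by a cutoff vanishing near the point.

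The boundaries are
\[V_r^\e(z)=\se\,\chi^\e(z)V_r(z),\qquad r\in\{s,b\}.\]
The deterministic functions $\chi^\e$ are uniformly Lipschitz, supported in $[0,L/\e]$, and equal to $1$ on $[1,L/\e-1]$. Throughout, $V=(V_s,V_b)$ is a centered stationary process with uncorrelated components and Lipschitz paths, and $|V|+|V'|$ is bounded by a constant. It is $\varphi$-mixing with $\varphi\in L^1(0,\infty)$: we have $|\mathbb P(A|B)-\mathbb P(A)|\le\varphi(u)$ when $B$ depends on $V|_{(-\infty,0]}$ and $A$ on $V|_{[u,\infty)}$. We put
\[I_r(u)=\int\E[V_r(z)V_r(0)]e^{iuz}dz,\qquad I=I_s+I_b .\]
The process $V_r'$ has integrable covariance and spectral density $u^2I_r(u)$. Hence $(1+u^2)I_r(u)$ is continuous, bounded and integrable.

The flat waveguide has $N=\#\{j\ge1:(j-\frac12)\pi<\kappa d\}$ propagating modes, and we assume $N\geq 1$. Their wavenumbers $n_1k>\beta_1>\dots>\beta_N>k$ are determined by
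\begin{equation}\label{disp}
\sigma_jd+\vartheta_j=j\pi,\qquad \sigma_j=\sqrt{n_1^2k^2-\beta_j^2},\quad\zeta_j=\sqrt{\beta_j^2-k^2},\quad\vartheta_j=\arctan\frac{\sigma_j}{m\zeta_j}.
\end{equation}
Greek indices run over $\{\pm1,\dots,\pm N\}$, with $\beta_{-j}=-\beta_j$. The propagating and radiating modes, in both directions, are counted by the measure
\[\nu(d\xi)=\sum_\alpha\frac{\delta_{\beta_\alpha}(d\xi)}{2|\beta_\alpha|}+\1_{(-k,k)}(\xi)\,d\xi .\]
For such a wavenumber $\xi$, let $\phi_\xi$ solve $(\mu\phi')'+\mu(k^2n^2-\xi^2)\phi=0$ with $\phi(0)=0$ and $\phi'(0)>0$, and write $\phi_j=\phi_{\pm\beta_j}$. We use the usual normalization in $L^2(\mu\,dx)$. With $h_j^2=\sigma_j^2+m^2\zeta_j^2$, $\sigma=\sqrt{n_1^2k^2-\xi^2}$ and $\eta=\sqrt{k^2-\xi^2}$, it reads
\begin{equation}\label{norm}
\phi_j'(0)^2=\frac{2\sigma_j^2}{d+m\kappa^2/(\zeta_jh_j^2)},\qquad
\phi_\xi'(0)^2=\frac{m\eta\sigma^2}{\pi(\sigma^2\cos^2\sigma d+m^2\eta^2\sin^2\sigma d)}\quad(|\xi|<k).
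\end{equation}
The coupling coefficients of the two boundaries are
\begin{equation}\label{Q}\begin{split}
Q_s(\xi,\tilde\xi)&=-\phi'_\xi(0)\phi'_{\tilde\xi}(0),\\
Q_b(\xi,\tilde\xi)&=\big[n_1^2k^2-\xi\tilde\xi-m(k^2-\xi\tilde\xi)\big]\phi_\xi(d)\phi_{\tilde\xi}(d)+(1-1/m)\,\phi'_\xi(d^-)\phi'_{\tilde\xi}(d^-),
\end{split}\end{equation}
and the decay rates are
\begin{equation}\label{Cj}
C_j=\frac1{4\beta_j}\sum_{r\in\{s,b\}}\int Q_r(\xi,\beta_j)^2\,I_r(\xi-\beta_j)\,\nu(d\xi).
\end{equation}
We denote by $\Lambda_j=\Lambda_{-j}$ the radiative part of $C_j$, that is, the contribution of $|\xi|<k$.

Besides the source we allow an incoming guided wave
\[p^{in}=\sum_{j=1}^N(2\beta_j)^{-1/2}\big(a^{in}_je^{i\beta_jz}+b^{in}_je^{-i\beta_jz}\big)\phi_j(x).\]
We call $p$ \emph{outgoing} if, outside a compact set, $p-p^{in}$ is the limiting absorption field of a compactly supported source in the flat waveguide. Between the source and the rough section, the guided part of $p$ then has the same form as $p^{in}$, with amplitudes $(a_0,b^\e(0))$. For $z>L/\e$ its amplitudes are $(a^\e(L),b^{in})$. The vector $a_0$ is deterministic, and is the same as in the flat waveguide (see \eqref{amp}).

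\begin{thm}\label{thmain}
Fix $k$ and $L$. For $\e$ small enough and every realization of $V$, equation \eqref{helm} has a unique outgoing solution, and $|a^\e(L)|+|b^\e(0)|$ is bounded by a deterministic constant independent of $\e$. Let $b^{in}=0$. Then $\E[b^\e(0)]\to0$, and for every $j$ such that
\begin{equation}\label{NR}
\beta_j\neq\beta_l+\beta_n+\beta_q\qquad\text{for all }l,n,q\in\{1,\dots,N\},
\end{equation}
we have
\begin{equation}\label{mean}
\lim_{\e\to0}\E[a_j^\e(L)]=e^{(-C_j+i\Theta_j)L}\,a_{0,j},
\end{equation}
where the real number $\Theta_j$ is given by \eqref{Theta}.
\end{thm}

Since $k<\beta_l<n_1k$, condition \eqref{NR} holds for all modes and all frequencies when $n_1\le3$, which covers the usual sediments. For every $n_1>3$ there are frequencies at which the exponential law can fail (Proposition \ref{propres}).

\begin{thm}\label{thhf}
Let $k\to\infty$ with $n_1,m,d,I_s,I_b$ fixed. Uniformly in $1\le j\le N$,
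\begin{equation}\label{hf}
C_j=\frac{\pi^4j^2}{2\beta_j^2d^5(d+m/\zeta_j)}\bigg[\sum_{l\ge1}l^2\,I\Big(\frac{\pi^2(l^2-j^2)}{2\beta_jd^2}\Big)+o\big(k(j+\sqrt k)\big)\bigg],
\end{equation}
and the sum is $O(k(j+\sqrt k))$. In particular $\max_jC_j=O(k^2)$. If $I>0$ on $(0,\infty)$, the sum is exactly of order $k(j+\sqrt k)$, and:
\begin{itemize}
\item for $j/N\to0$,
\[C_j\sim\frac{\pi j^2}{d^3\sqrt{2n_1k}}\int_0^\infty\sqrt v\,I\Big(v-\frac{\pi^2j^2}{2n_1kd^2}\Big)dv;\]
\item for $j/N\to t\in(0,1]$,
\[C_j\sim\frac{n_1^2k^2\theta^4t^4}{2(1-\theta^2t^2)\,d\,(d+m/\zeta_j)}\sum_{l\in\mathbb Z}I\Big(\frac{l\pi\theta t}{d\sqrt{1-\theta^2t^2}}\Big);\]
\item $\limsup_{k\to\infty}\max_{j<N}\Lambda_j/C_j\le1/2$.
\end{itemize}
\end{thm}

The term $m/\zeta_j$ is $O(k^{-1/2})$ for $j<N$. It matters only for the last mode near its cutoff. For $j\ll N$ we recover the orders of magnitude found in \cite{gomez}. For $j$ comparable to $N$ the spacing of the wavenumbers does not tend to zero, so a sum replaces the integral of $I$ given there.

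For $j=N-O(1)$, Theorem \ref{thhf} contradicts the bound $C_j\ge ck^{5/2}$ of \cite[Theorem 1.1]{gomez}. The simplifications made there are not the cause. The radiative bottom coefficient of \cite{gomez} is at most $8\Lambda_j$, so it is $O(k^2)$ as well. In the last step of \cite[Section 5.6]{gomez}, $I_b$ is replaced by its value at the edge of the radiating spectrum in a sum of order $N$ terms. As $I_b$ decreases away from that edge, this does not give a lower bound.

\section{Transformation of the Waveguide}\label{transf}

As in \cite{alonso}, we flatten the boundaries by a vertical displacement. Take smooth real functions $\varpi_s,\varpi_b$ supported in $[0,2d)$, with $\varpi_s(0)=\varpi_b(d)=1$ and $\varpi_s(d)=\varpi_b(0)=0$. Set
\[x=v+\Upsilon(z,v),\qquad\Upsilon=V_s^\e(z)\varpi_s(v)+V_b^\e(z)\varpi_b(v),\qquad p_0(z,v)=p(z,x).\]
For small $\e$ this map is bi-Lipschitz, and it is the identity outside a compact set. Let $\hh=L^2((0,2d);\C^3)$ and $\X=L^2(\R;\hh)$. Inner products are antilinear in the first variable, and $\widehat F(\xi)=\int F(z)e^{-i\xi z}dz$. On $0<v<2d$ we put $Dp=(p,\partial_zp,\partial_vp)$ and $D_\xi\phi=(\phi,i\xi\phi,\phi')$. By the chain rule, \eqref{helm} becomes
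\begin{equation}\label{weak}
\iint\mu\,(\nabla\bar q\cdot\nabla p_0-k^2n^2\bar q\,p_0)\,dz\,dv=\la Dq,F_0+M^\e Dp_0\ra_\X
\end{equation}
for all test functions $q$, where
\[M^\e=\mu\begin{pmatrix}k^2n^2\Upsilon_v&0&0\\0&-\Upsilon_v&\Upsilon_z\\0&\Upsilon_z&(\Upsilon_v-\Upsilon_z^2)/(1+\Upsilon_v)\end{pmatrix}.\]
This matrix is real and symmetric. It vanishes for $z\notin[0,L/\e]$, and on this interval
\begin{equation}\label{expand}
M^\e=\se M_1+\e M_2+O(\e^{3/2})+O(\se)\1_{[0,1]\cup[L/\e-1,L/\e]}(z)
\end{equation}
with deterministic bounds. The terms $M_1$ and $M_2$ are bounded and stationary in $z$. The only nonzero entry of $M_2$ is the last one, $-\mu|\nabla(V_s\varpi_s+V_b\varpi_b)|^2$. The matrix $M_1$ is linear in $(V,V')$, and a component $V_r=e^{iuz}$ contributes $e^{iuz}\mathsf M_r(u)$ to it, with
\[\mathsf M_r(u)=\mu\begin{pmatrix}k^2n^2\varpi_r'&0&0\\0&-\varpi_r'&iu\varpi_r\\0&iu\varpi_r&\varpi_r'\end{pmatrix}.\]
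The next identity is a form of Hadamard's variational formula.

\begin{lem}\label{hadamard}
We have $\la D_\xi\phi_\xi,\mathsf M_r(\xi-\tilde\xi)D_{\tilde\xi}\phi_{\tilde\xi}\ra_\hh=Q_r(\xi,\tilde\xi)$.
\end{lem}
\begin{proof}
Let $Z=(k^2n^2-\xi\tilde\xi)\phi_\xi\phi_{\tilde\xi}+\phi_\xi'\phi_{\tilde\xi}'$. In each layer the mode equations give $Z'=(\xi-\tilde\xi)(\xi\phi_\xi\phi'_{\tilde\xi}-\tilde\xi\phi'_\xi\phi_{\tilde\xi})$. The integrand of the inner product is therefore $\mu(\varpi_rZ)'$. Its integral is $-\varpi_r(0)Z(0)+\varpi_r(d)[Z(d^-)-mZ(d^+)]$. This is \eqref{Q}, since $\phi_\xi$ and $\mu\phi_\xi'$ are continuous.
\end{proof}

\section{Mode Coupling in Random Waveguides}\label{coupling}

\subsection{Coupled Mode Equations}

For $F\in\X$ with compact support, consider the limiting absorption solution $p_0$ of the flat problem with right-hand side $\la Dq,F\ra$, and set $\G F=Dp_0$. By \eqref{weak}, outgoing solutions correspond to solutions $U=Dp_0$ of
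\begin{equation}\label{LS}
U=Dp^{in}+\G F,\qquad F=F_0+M^\e U .
\end{equation}
The operator $\G$ is a Fourier multiplier in $z$, whose symbol $\G(\xi)$ acts on $\hh$. We set
\[s_\alpha=\operatorname{sign}\alpha,\quad J=\operatorname{diag}(s_\alpha),\quad e_\alpha=\frac{D_{\beta_\alpha}\phi_{|\alpha|}}{\sqrt{2|\beta_\alpha|}},\quad W(\xi)=1+\big||\xi|-k\big|^{-1/4}.\]
A multiplier and its symbol are denoted by the same letter, and $\Im S=(S-S^*)/2i$.

\begin{prop}\label{propG}
There is a bounded symbol $S$ such that
\[\G F(z)=i\sum_\alpha e_\alpha\int_{s_\alpha(z-z')>0}e^{i\beta_\alpha(z-z')}\la e_\alpha,F(z')\ra\,dz'+WSWF(z)\]
and $W^2\Im S=\pi\1_{|\xi|<k}(D_\xi\phi_\xi)(D_\xi\phi_\xi)^*$. Consequently
\begin{equation}\label{energy}
\mathcal E(F):=\Im\la F,\G F\ra=\frac12\int|\la D_\xi\phi_\xi,\widehat F(\xi)\ra|^2\,\nu(d\xi).
\end{equation}
\end{prop}

The proof is in Section \ref{appspec}. The term $WSW$ contains all the radiating and evanescent modes. The weight $W$ is needed only at the cutoff frequencies, where $\cos\kappa d=0$.

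\begin{prop}\label{propapriori}
For $\e$ small enough and every realization, \eqref{LS} has a unique solution, and $\mathcal E(F)$ is bounded by a deterministic constant independent of $\e$.
\end{prop}

This is proved in Section \ref{appapriori}. We now define $A^\e=(a^\e,b^\e)\in\C^{2N}$ by
\begin{equation}\label{amp}
A^\e_\alpha(t)=A^{in}_\alpha+i\int_{s_\alpha(t/\e-z)>0}e^{-i\beta_\alpha z}\la e_\alpha,F(z)\ra\,dz,\qquad 0\le t\le L,
\end{equation}
where $A^{in}=(a^{in},b^{in})$. At $t=0$ and $t=L$ these are the amplitudes of Section \ref{model}, as one sees by projecting \eqref{weak} on $\phi_j$. Put $E(z)A=\sum_\alpha A_\alpha e^{i\beta_\alpha z}e_\alpha$. In the rough section we have exactly
\begin{equation}\label{exact}
U=EA^\e(\e\,\cdot)+WSWF,\qquad\frac{dA^\e}{dt}=\frac i\e J(E^*F)\Big(\frac t\e\Big),\qquad a^\e(0)=a_0,\quad b^\e(L)=b^{in}.
\end{equation}

\subsection{Influence of the Radiating and Evanescent Modes}

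Let $\Hs=H^{2/5}((0,L);\C^{2N})$, with dual $\Hs'$. We use the following standard facts. The space $\Hs$ coincides with the periodic Sobolev space of the same order, it embeds in $L^{10}$, and step functions are dense in it. H\"older functions of order greater than $2/5$ act boundedly by multiplication on $\Hs$ and $\Hs'$. Finally, $\|f\|_{H^{3/5}}\le C(\|f\|_{L^2}+\|f'\|_{\Hs'})$, and $H^{3/5}$ embeds compactly in $\Hs$ and in $\mathcal C([0,L])$.

Define $\widetilde M^\e=WM^\e W$ on $\X$, and $\Psi^\e:\Hs\to\X$ by $\Psi^\e f=WM^\e Ef(\e\,\cdot)$.

\begin{lem}\label{lemelim}
We have $\E\|\widetilde M^\e\|\le C\e^{1/6}$ and $\E\|\Psi^\e\|\le C$. For $f,\tilde f\in\Hs$, $G\in\X$ and any bounded symbol $\tilde S$,
\[\la\Psi^\e f,G\ra\to0,\qquad\la\Psi^\e f,\tilde S\Psi^\e\tilde f\ra\to\int_0^L\la f,K(\tilde S)\tilde f\ra\,dt\]
in probability. Here $K(\tilde S)$ is the diagonal matrix with entries
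\[K_\alpha(\tilde S)=\frac1{2\pi}\sum_r\int W(\xi)^2\big\la\mathsf M_r(\xi-\beta_\alpha)e_\alpha,\tilde S(\xi)\mathsf M_r(\xi-\beta_\alpha)e_\alpha\big\ra I_r(\xi-\beta_\alpha)\,d\xi .\]
\end{lem}

The proof is in Section \ref{appelim}. The event $\|\widetilde M^\e S\|\le1/2$ has probability tending to one, and we work on it when proving convergence in distribution. By \eqref{LS} and \eqref{exact}, $WF=WF_0+\Psi^\e A^\e+\widetilde M^\e S\,WF$. Hence
\begin{equation}\label{WF}
WF=(1-\widetilde M^\e S)^{-1}(WF_0+\Psi^\e A^\e).
\end{equation}
We substitute this into \eqref{exact}. With the Hermitian matrix $H(z)=E(z)^*M_1(z)E(z)$, we obtain the closed equation
\begin{equation}\label{closed}
\frac{dA^\e}{dt}=\frac i\se JH\Big(\frac t\e\Big)A^\e+iJ(K^\e A^\e+g^\e)\quad\text{in }\Hs',
\end{equation}
where
\[\begin{split}
K^\e&=\e^{-1}\big(E^*(M^\e-\se M_1)E\big)(t/\e)+\Psi^{\e*}S(1-\widetilde M^\e S)^{-1}\Psi^\e,\\
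g^\e&=\Psi^{\e*}S(1-\widetilde M^\e S)^{-1}WF_0 .
\end{split}\]
Since $V$ is mixing, any integrable stationary functional $Y$ of $V$ satisfies, by the mean ergodic theorem,
\begin{equation}\label{LLN}
\e\int_0^{t/\e}e^{iuz}Y(z)\,dz\to t\,\E[Y]\,\1_{u=0}\quad\text{in }L^1 .
\end{equation}

\begin{prop}\label{propK}
The norms $\|K^\e\|_{\Hs\to\Hs'}$ and $\|g^\e\|_{\Hs'}$ are tight. For $f,\tilde f\in\Hs$, we have $\la f,g^\e\ra\to0$ and $\la f,K^\e\tilde f\ra\to\int_0^L\la f,K\tilde f\ra dt$ in probability. The matrix $K$ is diagonal, with
\[K_\alpha=\la e_\alpha,\E[M_2]e_\alpha\ra+K_\alpha(S),\qquad\Im K_\alpha=\Lambda_\alpha\ge0 .\]
\end{prop}
\begin{proof}
By \eqref{expand}, the first term of $K^\e$ is the multiplication by $(E^*M_2E)(t/\e)$ plus a function of norm $O(\e^{3/10})$ in $L^{5/4}$. The latter is negligible because $\Hs\subset L^{10}$. The former converges weakly by \eqref{LLN}, and its limit is diagonal because the $\beta_\alpha$ are distinct. The other terms are covered by Lemma \ref{lemelim}. The value of $\Im K_\alpha$ follows from Proposition \ref{propG} and Lemma \ref{hadamard}.
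\end{proof}

\section{Coupled Mode Processes}\label{process}

\subsection{Limit Theorem}

Put $c^r_{\alpha\alpha'}=Q_r(\beta_\alpha,\beta_{\alpha'})/(2\sqrt{|\beta_\alpha\beta_{\alpha'}|})$. Let $B$ be the Brownian motion in the Hermitian matrices with
\begin{equation}\label{cov}
\E[B_{\alpha\alpha'}(t)B_{\gamma\gamma'}(t)]=t\,\1_{\beta_\alpha-\beta_{\alpha'}+\beta_\gamma-\beta_{\gamma'}=0}\sum_rc^r_{\alpha\alpha'}c^r_{\gamma\gamma'}I_r(\beta_\alpha-\beta_{\alpha'}).
\end{equation}
With $\Gamma_{\alpha\alpha'}=\E|B_{\alpha\alpha'}(1)|^2$, formula \eqref{Cj} reads $C_j=\frac12\sum_\alpha\Gamma_{j\alpha}+\Lambda_j$. We also set
\begin{equation}\label{Theta}
\Theta^0_\alpha=-\sum_{\alpha'}s_{\alpha'}\Im\int_0^\infty\E[H_{\alpha\alpha'}(z)H_{\alpha'\alpha}(0)]\,dz,\qquad\Theta_\alpha=\Theta^0_\alpha+\Re K_\alpha ,
\end{equation}
and regard $\Theta^0,\Theta,\Lambda$ as diagonal matrices. The symbol $\circ$ denotes Stratonovich integration.

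\begin{prop}\label{propP}
Let $dP^\e/dt=i\e^{-1/2}JH(t/\e)P^\e$ with $P^\e(0)=1$. Then $P^\e$ converges in distribution on $\mathcal C([0,L])$ to the solution of
\[dP=iJ(\circ\,dB+\Theta^0dt)P,\qquad P(0)=1.\]
Its H\"older norms of any order less than $1/2$ are tight.
\end{prop}

This is a finite-dimensional diffusion approximation of the classical type \cite{papkohler,kushner}. We prove it in Section \ref{appP}, because we need the H\"older bound and assume only $\varphi\in L^1$.

\begin{thm}\label{thlimit}
For every $k$ and $L$, the process $A^\e=(a^\e,b^\e)$ converges in distribution on $\mathcal C([0,L],\C^{2N})$ to $A(t)=\Pi(t)A(0)$. Here
\begin{equation}\label{SDE}
d\Pi=iJ\big(\circ dB+(\Theta+i\Lambda)\,dt\big)\Pi,\qquad\Pi(0)=1,
\end{equation}
and $A(0)$ is uniquely determined by $a(0)=a_0$ and $b(L)=b^{in}$. Moreover,
\[\e\int_0^{L/\e}\|Dp_0(z)-E(z)A^\e(\e z)\|_\hh^2\,dz\to0\quad\text{in probability}.\]
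\end{thm}

\begin{proof}
As $H$ is Hermitian, $P^{\e*}JP^\e=J$, and the same holds for $P$. Thus $P^{-1}=JP^*J$. We have $A=\Pi A(0)$ if and only if $\tilde A=P^{-1}A$ solves the ordinary differential equation
\begin{equation}\label{limode}
\tilde A'=iP^{-1}JKP\tilde A .
\end{equation}
Differentiating $\la A,JA\ra=\la\tilde A,J\tilde A\ra$ gives
\begin{equation}\label{flux}
|a(t)|^2+|b(0)|^2+2\int_0^t\la A,\Lambda A\ra=|a(0)|^2+|b(t)|^2 .
\end{equation}
So $a(0)=b(L)=0$ forces $A=0$, and the limiting boundary value problem is uniquely solvable on every path.

Take any sequence $\e\to0$. By Propositions \ref{propK} and \ref{propP} and Skorokhod's representation theorem, we may pass to a subsequence and couple copies of $V$ so that the following holds almost surely. Equation \eqref{closed} is valid for small $\e$. The matrices $P^\e$ and $(P^\e)^{-1}$ converge to $P$ and $P^{-1}$ in a H\"older norm of order greater than $2/5$. The operators $K^\e$ and $\Psi^\e$ are bounded, $K^\e\to K$ in the weak operator topology, and $g^\e\rightharpoonup0$. For the last two properties it is enough to use a countable dense set of test functions.

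Fix such a realization and put $\tilde A^\e=(P^\e)^{-1}A^\e$. By \eqref{closed},
\begin{equation}\label{tildeA}
(\tilde A^\e)'=i(P^\e)^{-1}J(K^\e P^\e\tilde A^\e+g^\e),\qquad\text{so}\qquad\|\tilde A^\e\|_{H^{3/5}}\le C(1+\|\tilde A^\e\|_\Hs).
\end{equation}
Suppose first that $\|\tilde A^\e\|_\Hs$ is bounded. Then a subsequence converges uniformly and strongly in $\Hs$ to some $\tilde A$. Strong convergence gives $K^\e P^\e\tilde A^\e\rightharpoonup KP\tilde A$ in $\Hs'$. Hence $\tilde A$ solves \eqref{limode} with the required boundary conditions.

If instead $\|\tilde A^\e\|_\Hs\to\infty$ along a subsequence, we apply the same argument to $\tilde A^\e/\|\tilde A^\e\|_\Hs$. It produces a solution of norm one with zero boundary data, which contradicts \eqref{flux}. By uniqueness, $A^\e\to A$ uniformly and in $\Hs$.

Finally, $\|WF\|$ is bounded by \eqref{WF}. By \eqref{exact} and \eqref{Wloc} below, the quantity in the last assertion is at most $C\se\,\|WF\|^2$.
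\end{proof}

Theorem \ref{thlimit} requires no condition on the wavenumbers. It also settles when backscattering can be neglected. By \eqref{cov}, the blocks of $B$ coupling $a$ and $b$ vanish if $I(\beta_j+\beta_l)=0$ for all $j,l$, which is the condition proposed in \cite{gomez}. For $b^{in}=0$ we then get $b^\e\to0$ uniformly in probability, and $a$ is a Markov diffusion. Even in this case $\Lambda_j$ contains the backward radiation $-k<\xi<0$, which is absent from the reduced model.

\subsection{Mean Mode Amplitudes}

\begin{proof}[Proof of Theorem \ref{thmain}]
Existence, uniqueness and boundedness follow from Proposition \ref{propapriori}, \eqref{energy} and \eqref{amp}. By Theorem \ref{thlimit}, the expectations then converge to $\E[a(L)]$ and $\E[b(0)]$.

The law of $\Pi$ is invariant under conjugation by $\operatorname{diag}(e^{i\beta_\alpha z})$, for any $z$. This conjugation multiplies the entry $(j,l)$ of the matrix $a(0)\mapsto b(0)$ by $e^{-i(\beta_j+\beta_l)z}$. Hence $\E[b(0)]=0$.

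For the transmitted wave we use invariant imbedding, as in \cite{book,garniersolna}. By \eqref{flux}, the block $\Pi^{bb}$ is invertible, and $a(t)=T(t)a(0)+R(t)b(t)$, where $R=\Pi^{ab}(\Pi^{bb})^{-1}$ and $T=\Pi^{aa}-R\Pi^{ba}$ are contractions. Let $Z(t)=iJ(B(t)+(\Theta+i\Lambda)t)$. In Stratonovich form,
\[dT=(dZ^{aa}-R\,dZ^{ba})T,\qquad dR=dZ^{ab}+dZ^{aa}R-R\,dZ^{bb}-R\,dZ^{ba}R,\]
with $T(0)=1$ and $R(0)=0$. By \eqref{cov}, any two entries of $Z^{ba}$ have zero bracket, and the matrix products $dZ^{ba}dZ^{aa}$ and $dZ^{bb}dZ^{ba}$ vanish. The It\^o correction for $T$ is therefore
\[\big(\tfrac12dZ^{aa}dZ^{aa}-\tfrac12dZ^{ab}dZ^{ba}-dZ^{aa}R\,dZ^{ba}\big)T .\]
The first two terms in the parentheses add up to $-\frac12\operatorname{diag}(\sum_\alpha\Gamma_{j\alpha})\,dt$. The stochastic integrals have bounded integrands, so
\begin{equation}\label{ET}
\frac d{dt}\E[T_{jp}]=(-C_j+i\Theta_j)\E[T_{jp}]-\sum_{l,n,q}\E[B_{jl}(1)B_{-n,q}(1)]\;\E[R_{ln}T_{qp}].
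\end{equation}
Only triples with $\beta_j=\beta_l+\beta_n+\beta_q$ contribute to the sum. Under \eqref{NR} there are none, and \eqref{mean} follows.
\end{proof}

\begin{prop}\label{propres}
If $n_1>3$, then \eqref{NR} fails for $j=1$ at arbitrarily high frequencies. Suppose that it fails for some $j$, that $V_b=0$, and that $I_s>0$ on $(0,\infty)$. If $a_{0,l}=\delta_{jl}$ and $b^{in}=0$, there is $c>0$ such that
\[\lim_{\e\to0}\big|\E[a_j^\e(L)]\big|=\exp\big(-C_jL+cL^2+O(L^3)\big)\qquad(L\to0).\]
In particular the decay is not given by an exponential function of $L$.
\end{prop}
\begin{proof}
By \eqref{disp}, $\beta_l/k$ is continuous in $k$. It tends to $1$ at the cutoff of mode $l$, and to $n_1$ as $k\to\infty$. For large $l$, $\beta_1-3\beta_l$ is thus positive just above this cutoff and negative for large $k$. So it vanishes in between.

For a resonant triple we have $q\ne j$, so $R_{ln}(0)=T_{qj}(0)=0$. The bounded diffusion $(T,R)$ has polynomial coefficients, so its moments are smooth in $t$. By It\^o's formula,
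\[\E[R_{ln}T_{qj}]=-t\,\E[B_{l,-n}(1)B_{qj}(1)]+O(t^2).\]
Then \eqref{ET} gives $\E[T_{jj}(L)]=e^{(-C_j+i\Theta_j)L}+cL^2+O(L^3)$, with
\[c=\sum_{\beta_l+\beta_n+\beta_q=\beta_j}\frac{(\phi_j'\phi_l'\phi_n'\phi_q')(0)^2}{32\,\beta_j\beta_l\beta_n\beta_q}\,I_s(\beta_n+\beta_q)\,I_s(\beta_l+\beta_n)>0.\qedhere\]
\end{proof}

The high-frequency analysis of the rates is carried out in Section \ref{apphf}.

\section*{Conclusion}

For the two-dimensional Helmholtz equation in a Pekeris waveguide with weakly rough boundaries, the forward and backward amplitudes converge to the solution of a linear stochastic boundary value problem. In this limit the continuous spectrum acts only through a deterministic damping and a phase shift. The mean transmitted amplitudes decay exponentially, except possibly at resonances which require $n_1>3$. When the limit $\e\to0$ is followed by $k\to\infty$, the surface and the bottom enter the leading term only through $I_s+I_b$, and the rates are at most of order $k^2$. Radiation then accounts for at most half of the rate of any mode but the last.

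\section{Appendix}

\subsection{Spectral Decomposition and Proof of Proposition \ref{propG}}\label{appspec}

We use the Weyl--Titchmarsh description \cite[Chapter 9]{teschl} of the Pekeris operator \cite{wilcox}. Consider $-\mu^{-1}\partial_v\mu\partial_v+\kappa^2\1_{v>d}$ on $L^2(\mu\,dv)$, with a Dirichlet condition at $0$. Let $\psi_0,\psi_1$ be the solutions at spectral parameter $\lambda$ with Cauchy data $(1,0)$ and $(0,1)$ at $v=0$. They are entire in $\lambda$, and real for real $\lambda$. The resolvent has kernel
\begin{equation}\label{weyl}
\mm(\lambda)\psi_1(v)\psi_1(v')+\psi_1(\min(v,v'))\,\psi_0(\max(v,v')),
\end{equation}
where $\psi_0+\mm\psi_1$ is the decaying solution. With $\sigma^2=\lambda$ and $\zeta=\sqrt{\kappa^2-\lambda}$, $\Re\zeta>0$, matching at $v=d$ gives
\begin{equation}\label{mfun}
\mm(\lambda)=\sigma\,\frac{\sigma\sin\sigma d-m\zeta\cos\sigma d}{\sigma\cos\sigma d+m\zeta\sin\sigma d}.
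\end{equation}
The poles of $\mm$ are the numbers $\sigma_j^2$, with principal parts $\phi_j'(0)^2/(\sigma_j^2-\lambda)$. For $\lambda>\kappa^2$ the boundary value has $\zeta=-i\eta$. The denominator does not vanish there, and $\Im\mm(\lambda+i0)$ is $\pi$ times the second expression in \eqref{norm}. Near $\lambda=\kappa^2$, either $\cos\kappa d\neq0$ or the denominator is $\pm m\zeta+O(\zeta^2)$. In both cases $|\mm|\le C|\lambda-\kappa^2|^{-1/2}$. Since $\mm(it)=O(\sqrt t)$ as $t\to\infty$, the Herglotz representation has no linear term:
\begin{equation}\label{herglotz}
\Im\mm(\lambda)=\int\Im\frac1{\lambda'-\lambda}\,\rho(d\lambda'),\qquad\rho=\sum_j\phi_j'(0)^2\delta_{\sigma_j^2}+\frac{\1_{\lambda'>\kappa^2}}{\pi}\Im\mm(\lambda'+i0)\,d\lambda'.
\end{equation}

The symbol $\G(\xi)$ is the operator with kernel \eqref{weyl} at $\lambda=n_1^2k^2-\xi^2+i0$, composed with $D_\xi$ on the left and $D_\xi^*$ on the right. For $|\xi|\ge2n_1k$ the form $\int\mu(|\phi'|^2+(\xi^2-k^2n^2)|\phi|^2)$ dominates $c\|D_\xi\phi\|^2$, so $\|\G(\xi)\|\le C$. For $|\xi|\le2n_1k$, formula \eqref{weyl} gives
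\begin{equation}\label{rankone}
\G(\xi)=\mm(\lambda)(D_\xi\psi_1)(D_\xi\psi_1)^*+\text{a bounded self-adjoint symbol}.
\end{equation}
Its principal part at $\beta_\alpha$ is $s_\alpha e_\alpha e_\alpha^*/(\xi-\beta_\alpha-is_\alpha0)$. This is the Fourier transform of $ie^{i\beta_\alpha z}\1_{s_\alpha z>0}\,e_\alpha e_\alpha^*$. After subtracting these terms, we are left with a symbol bounded by $CW^2$, whose imaginary part is as stated. Finally, \eqref{energy} follows from Plancherel's formula and $\Im(\xi-i0)^{-1}=\pi\delta_0$. \qed

\subsection{Proof of Proposition \ref{propapriori}}\label{appapriori}

Uniqueness in open waveguides is known to follow from analyticity in the modal parameter \cite{bonnet,hazard}. We use a quantitative form of this idea: up to terms controlled by $\mathcal E$, the operator $\G$ is almost causal.

Let $F_0$ be supported in $[z_0,0)$. Define $\tau$ by $\tau^3=\e k^2/(8L)$, and let $\|F\|_\tau$ be the norm of $e^{-\tau z}F$ in $L^2((z_0,L/\e);\hh)$. On the strip $-\tau\le\Im\xi\le0$, put
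\[\Phi(\xi)=\pi^{-1/2}\int_{\xi/\tau}^{+\infty}e^{-t^2}dt\quad\text{for }|\Re\xi|\le k/2,\]
with $\Phi=1$ to the left of this region and $\Phi=0$ to its right. This function is uniformly bounded, and its jumps across $\Re\xi=\pm k/2$ are $O(e^{-k^2/4\tau^2})$. Let $\G^\tau=(1-\Phi)\G+\Phi\G^*$. Then $\G-\G^\tau=2i\Phi\Im\G$. Since $\int\|D_\xi\phi_\xi\|^2\nu(d\xi)<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{est1}
\sup_z\|(\G-\G^\tau)F(z)\|_\hh\le C\mathcal E(F)^{1/2}.
\end{equation}
We claim that, for $F$ supported in $[z_0,L/\e]$,
\begin{equation}\label{est2}
\|\G^\tau F\|_\tau\le C\tau^{-1}\|F\|_\tau .
\end{equation}

By \eqref{mfun}, both $\G$ and $\G^*$ extend holomorphically to a fixed neighborhood of $[-k/2,k/2]$. When $\Im\xi<0$, the imaginary part of $\lambda=n_1^2k^2-\xi^2$ has the sign of $\Re\xi$. So the resolvent continues $\G$ into the strip for $\Re\xi\ge k/2$, and continues $\G^*$ for $\Re\xi\le-k/2$. Hence $\G^\tau$ is holomorphic in the strip except for the two jumps. On $\Im\xi=-\tau$ it is $O(1/\tau)$. This follows from \eqref{weyl} and $|\mm|\le C/|\Im\lambda|$ for bounded $\xi$, and from coercivity for large $\xi$.

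For $\tilde F$ supported in $[z_0,L/\e]$, we move the contour in
\[\la\tilde F,\G^\tau F\ra=\frac1{2\pi}\int\big\la\widehat{\tilde F}(\bar\xi),\G^\tau(\xi)\widehat F(\xi)\big\ra\,d\xi\]
to $\Im\xi=-\tau$. The line and the two jumps together contribute at most
\[C\big(\tau^{-1}+\e^{-1}e^{\tau L/\e-k^2/4\tau^2}\big)\|\tilde F\|_{-\tau}\|F\|_\tau .\]
As $\tau L/\e=k^2/(8\tau^2)$, this proves \eqref{est2}.

Let $U$ solve \eqref{LS}. Put $F_1=M^\e U$, $\delta=|A^{in}|+\|F_0\|$ and $\delta_1=\delta+\mathcal E(F)^{1/2}$. We have
\begin{equation}\label{split}
U=Dp^{in}+(\G-\G^\tau)F+\G^\tau F_0+\G^\tau F_1 .
\end{equation}
By \eqref{est1} and Proposition \ref{propG}, the first three terms are $O(\delta_1)$ in $L^\infty+L^2$. Hence
\[\|U\|_\tau\le C\tau^{-1/2}\delta_1+C\se\,\tau^{-1}\|U\|_\tau .\]
As $\se/\tau\to0$, we get $\|U\|_\tau\le C\tau^{-1/2}\delta_1$, and then $\|\G^\tau F_1\|_\tau\le C\se\,\tau^{-3/2}\delta_1\le C\delta_1$. Returning to \eqref{split}, we find $\|U\|_{L^2(z_0,0)}\le C\delta_1$. Now $\la F_1,U\ra$ is real, and $|\la F,Dp^{in}\ra|\le C\delta\,\mathcal E(F)^{1/2}$. Therefore
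\[\mathcal E(F)=\Im\la F_0,U\ra-\Im\la F,Dp^{in}\ra\le C\delta\big(\delta+\mathcal E(F)^{1/2}\big),\]
which gives $\mathcal E(F)\le C\delta^2$. If $\delta=0$, then $\|U\|_\tau=0$ and $F=0$. This proves uniqueness.

By \eqref{rankone}, the restriction of $\G$ to $L^2((0,L/\e);\hh)$ is the sum of a Hilbert--Schmidt operator and an operator bounded independently of $\e$. Since $\|M^\e\|\le C\se$, the operator $1-\G M^\e$ is Fredholm of index zero on this space. Existence follows. \qed

\subsection{Proof of Lemma \ref{lemelim}}\label{appelim}

Let $F$ be supported in an interval of length $\ell\ge1$. We use $\|\widehat F(\xi)\|^2\le\ell\|F\|^2$ where $||\xi|-k|<1/\ell$, and Plancherel's formula elsewhere. This gives
\begin{equation}\label{Wloc}
\|WF\|\le C\ell^{1/4}\|F\| .
\end{equation}
Write $\1_\e=\1_{[0,L/\e]}$. By \eqref{expand} and \eqref{Wloc}, replacing $M^\e$ by $\se\,\1_\e M_1$ changes $\widetilde M^\e$ by $O(\se)$. It changes $\Psi^\e f$ by at most $C\e^{1/4}\|f\|_{L^2}+C\e^{2/5}\|f\|_{L^{10}}$. We make this replacement.

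The operator $M_1$ is a sum of four fixed operators on $\hh$, multiplied by the processes $Y\in\{V_s,V_s',V_b,V_b'\}$. So it suffices to prove scalar estimates. Each $Y$ is bounded, with a bounded and integrable spectral density $I_Y$. In particular,
\begin{equation}\label{var}
\E\Big|\int Y(z)q(z)\,dz\Big|^2\le C\|q\|_{L^2}^2 .
\end{equation}

\paragraph{The operator $\widetilde M^\e$.}
Let $W^\delta=W\1_{||\xi|-k|<\delta}$ with $\delta<1$. In Fourier variables, $W^\delta Y\1_\e W^\delta$ has kernel $(2\pi)^{-1}W^\delta(\xi)\widehat{Y\1_\e}(\xi-\xi')W^\delta(\xi')$. By \eqref{var}, its mean squared Hilbert--Schmidt norm is at most $C\delta/\e$. Since $W-W^\delta\le2\delta^{-1/4}$, estimate \eqref{Wloc} yields
\[\E\|\se\,WY\1_\e W\|\le C(\delta^{1/2}+\e^{1/4}\delta^{-1/4}).\]
We choose $\delta=\e^{1/3}$.

\paragraph{The norm of $\Psi^\e$.}
For $\beta\in\R$ and a scalar function $f$ on $(0,L)$, extended by zero, set
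\[G_f^\e(z)=\se\,Y(z)e^{i\beta z}f(\e z).\]
Then $\|G^\e_f\|\le C\|f\|_{L^2}$, which takes care of the region $||\xi|-k|>1$. For $\delta=2^{-l}$, $l\ge1$, let $\Psi_\delta f=W\1_{\delta<||\xi|-k|\le2\delta}\,G^\e_f$. Its norm on $L^2$ is at most $C\delta^{-1/4}$.

For $f=e^{2\pi iqt/L}$ with $q\in\mathbb Z$, estimate \eqref{var} gives $\E|\widehat{G^\e_f}(\xi)|^2\le C$, so $\E\|\Psi_\delta f\|^2\le C\delta^{1/2}$. As $\sum_q(1+q^2)^{-3/5}<\infty$, the mean squared Hilbert--Schmidt norm of $\Psi_\delta$ on periodic $H^{3/5}$ is at most $C\delta^{1/2}$. By interpolation, its norm on $H^{2/5}$ has mean at most
\[C(\delta^{-1/4})^{1/3}(\delta^{1/4})^{2/3}=C\delta^{1/12}.\]
Summing over $l$ gives $\E\|\Psi^\e\|\le C$.

\paragraph{The weak limits.}
By the last bound, we may assume that $f$ and $\tilde f$ are step functions. By \eqref{var} and the adjoint of \eqref{Wloc},
\[\E|\la\Psi^\e f,G\ra|^2\le C\e\|\1_\e WG\|^2\le C\se\,\|G\|^2 .\]
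The second quantity is a finite sum of terms $Z^\e(q)=\la G^\e_f,q\,\tilde G^\e_{\tilde f}\ra$. Here $\tilde G^\e_{\tilde f}$ is built from $(\tilde Y,\tilde\beta,\tilde f)$, and $q$ is a scalar multiplier with $|q|\le CW^2$.

The function $\E|\widehat{G^\e_f}|^2$ is the convolution of $I_Y(\cdot-\beta)$ with $(2\pi\e)^{-1}|\widehat f(\cdot/\e)|^2$. It is uniformly bounded, and it converges in $L^1$ to $\|f\|^2_{L^2}I_Y(\cdot-\beta)$. Since $q\in L^1+L^\infty$, we obtain
\[\limsup_{\e\to0}\E|Z^\e(q)|\le C\int|q(\xi)|\big(I_Y(\xi-\beta)+I_{\tilde Y}(\xi-\tilde\beta)\big)d\xi .\]
By density it is thus enough to treat $q\in\mathcal C_c^\infty$. Its kernel $\check q$ is integrable, and \eqref{LLN} applied to $Y(z)\tilde Y(z-z')$ gives
\[Z^\e(q)\to\1_{\beta=\tilde\beta}\int_0^L\bar f\tilde f\,dt\int\check q(z')\,\E[Y(z')\tilde Y(0)]\,e^{-i\beta z'}dz'\quad\text{in }L^1 .\]
Plancherel's formula and summation over $Y$ and $\tilde Y$ give $K(\tilde S)$. \qed

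\subsection{Proof of Proposition \ref{propP}}\label{appP}

We use the usual corrector \cite{kushner}. Let $X=iJH$, let $(\mathcal F_z)$ be the augmented filtration of the past of $V$, and set
\[\mathcal N(z)=\int_z^\infty\E[X(z')|\mathcal F_z]\,dz',\qquad\mathcal M(z)=\mathcal N(z)-\mathcal N(0)+\int_0^zX .\]
The integrand is bounded by $C\varphi(z'-z)$, so $\mathcal N$ is bounded. The process $\mathcal M$ is a martingale, which we take c\`adl\`ag. Its increments over intervals of length at most one are bounded. By the Burkholder--Davis--Gundy inequality, the increments of its brackets over such intervals have bounded moments of all orders.

Each entry of $X$ or $\mathcal N$ is $e^{i(\beta_{\alpha'}-\beta_\alpha)z}$ times a stationary process. So the increment over $(lh,(l+1)h]$ of the bracket of two entries of $\mathcal M$ or $\overline{\mathcal M}$ is $e^{iulh}$ times a stationary sequence. Here $u$ ranges over a finite set, and we choose $h>0$ with $|u|h<2\pi$. By the discrete form of \eqref{LLN}, the brackets of $\se\mathcal M(t/\e)$ converge in $L^1$ to deterministic linear functions of $t$. The jumps are $O(\se)$. By the martingale central limit theorem \cite[Theorem 7.1.4]{ethier}, $\se\mathcal M(\cdot/\e)$ converges to a Brownian motion. Its covariance is the limit of that of $\se\int_0^{t/\e}X$. By Lemma \ref{hadamard}, this is the covariance of $iJB$.

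By \eqref{LLN}, $\e\int_0^{t/\e}\mathcal NX\to t\mathcal D$ uniformly on $[0,L]$ in probability. The matrix $\mathcal D$ is diagonal, with
\[\mathcal D_\alpha=-s_\alpha\sum_{\alpha'}s_{\alpha'}\int_0^\infty\E[H_{\alpha\alpha'}(z)H_{\alpha'\alpha}(0)]\,dz=-\frac{s_\alpha}2\sum_{\alpha'}s_{\alpha'}\Gamma_{\alpha\alpha'}+is_\alpha\Theta^0_\alpha .\]
In the variable $z$, the matrix $\tilde P=(1+\se\mathcal N)P^\e(\e z)$ satisfies
\begin{equation}\label{Ptilde}
d\tilde P=(\se\,d\mathcal M+\e\mathcal NX\,dz)\,(1+\se\mathcal N_-)^{-1}\tilde P_- .
\end{equation}
The factor $(1+\se\mathcal N_-)^{-1}$ changes the driving semimartingale by $O(\se)$ in $L^2$. After rescaling, this semimartingale therefore converges to $iJB+t\mathcal D$. Its martingale part has bounded mean bracket, and its drift has bounded total variation. Under these conditions the solutions of a linear equation converge with their drivers \cite[Theorem 5.4]{kurtz}. The limit solves the It\^o equation $dP=(iJ\,dB+\mathcal D\,dt)P$. Since $\Re\mathcal D$ is the Stratonovich correction, this is the stated equation.

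For the H\"older bound we may stop $P^\e$ when its norm reaches a large constant, because its supremum is tight. For $|t-t'|\ge\e$, equation \eqref{Ptilde} and the Burkholder--Davis--Gundy and Minkowski inequalities give
\[\E|P^\e(t)-P^\e(t')|^{q}\le C_q|t-t'|^{q/2},\qquad q\ge2 .\]
For $|t-t'|\le\e$ the same bound follows from $|dP^\e/dt|\le C/\se$. Kolmogorov's criterion completes the proof. \qed

\subsection{Proof of Theorem \ref{thhf}}\label{apphf}

We use only that $I_s$ and $I_b$ are nonnegative, even, continuous and $O((1+u^2)^{-1})$. The idea is to compare $\rho$ with the spectral measure of a layer with two Dirichlet boundaries,
\[\rho^0=\sum_{l\ge1}\frac2d\Big(\frac{l\pi}d\Big)^2\delta_{(l\pi/d)^2},\qquad\text{whose Weyl function is}\quad\mm^0(\lambda)=-\sqrt\lambda\cot(\sqrt\lambda\,d).\]
We have $h_j\asymp k$ and $\sin\vartheta_j=\sigma_j/h_j$. So \eqref{disp} and \eqref{norm} give, uniformly in $j$,
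\begin{equation}\label{sigmaj}
\sigma_j=\frac{j\pi}d\big(1+O(1/k)\big),\qquad\frac{\phi_j'(0)^2}{4\beta_j}=\frac{\pi^2j^2\,(1+O(1/k))}{2\beta_jd^2(d+m/\zeta_j)} .
\end{equation}
Put $w=\sigma_j+\sqrt k$. It suffices to argue along sequences $(k,j)$ for which
\[\frac{\pi\sigma_j}{\beta_jd}\to\Delta\in[0,\infty),\qquad\frac{\sigma_j^2}{w^2}\to\ell_1,\qquad\frac{2\beta_j}{w^2}\to\ell_2,\]
since every sequence has such a subsequence. Note that $\ell_1+\ell_2>0$.

Let $\rho_k$ be the image of $\rho/(2\beta_jw)$ under $u=(\lambda-\sigma_j^2)/(2\beta_j)$. Define $\rho^0_k$ in the same way from $\rho^0$, with $j\pi/d$ in place of $\sigma_j$ in the change of variable.

\begin{lem}\label{lemrho}
The finite measures $(1+u^2)^{-1}\rho_k$ and $(1+u^2)^{-1}\rho_k^0$ both converge weakly to $(1+u^2)^{-1}\rho_\infty$, where
\[\rho_\infty=\frac1\pi\sqrt{(\ell_1+\ell_2u)_+}\,du\quad\text{if }\Delta=0,\qquad\rho_\infty=\frac\Delta\pi\sum_{l\in\mathbb Z}\delta_{l\Delta}\quad\text{if }\Delta>0 .\]
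\end{lem}
\begin{proof}
Fix $y$ with $\Im y>0$, and let $\lambda=\sigma^2=\sigma_j^2+2\beta_jy$ with $\sigma$ in the first quadrant. By \eqref{herglotz}, $\Im\mm(\lambda)/w=\int\Im(u-y)^{-1}\rho_k(du)$.

If $\Delta=0$, then $|\sigma|=O(w)=o(k)$. So $\sigma/\zeta\to0$ and $\Im\sigma=\beta_j\Im y/\Re\sigma\to\infty$, whence $\tan\sigma d\to i$. By \eqref{mfun}, $\mm(\lambda)/w\to i\sqrt{\ell_1+\ell_2y}$.

If $\Delta>0$, then $\sigma/w\to1$ and $(\sigma-\sigma_j)d\to\pi y/\Delta$. Also $|\zeta-\zeta_j|^2\le|\zeta^2-\zeta_j^2|=O(k)$. Hence $(\sigma,m\zeta)/h_j=(\sin\vartheta_j,\cos\vartheta_j)+o(1)$. By \eqref{mfun} and \eqref{disp},
\[\mm(\lambda)/w=-\cot(\sigma d+\vartheta_j)+o(1)\to-\cot(\pi y/\Delta).\]

The same two limits hold for $\mm^0((j\pi/d)^2+2\beta_jy)/w$. In each case the imaginary part of the limit is $\int\Im(u-y)^{-1}\rho_\infty(du)$. Taking $y=i$ shows that the total masses converge. By uniqueness of the Herglotz representation, every limit point on the compactified line is $(1+u^2)^{-1}\rho_\infty$, with no mass at infinity.
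\end{proof}

Let $q(\xi)=Q_b(\xi,\beta_j)/Q_s(\xi,\beta_j)$. By \eqref{Cj},
\begin{equation}\label{Cjbis}
C_j=\frac{\phi_j'(0)^2}{4\beta_j}\,\mathcal I,\qquad\mathcal I=\int\big[I_s(\xi-\beta_j)+q(\xi)^2I_b(\xi-\beta_j)\big]\phi_\xi'(0)^2\,\nu(d\xi).
\end{equation}
We have $|\phi_j(d)|=\phi_j'(0)/h_j$ and $\phi_j'(d^-)=-m\zeta_j\phi_j(d)$. With $\sigma=\sqrt{n_1^2k^2-\xi^2}$, formula \eqref{Q} becomes
\[|q(\xi)|=\frac1{h_j}\Big|\big(\sigma_j^2+m\zeta_j^2+(1-m)\beta_j(\beta_j-\xi)\big)\frac{\sin\sigma d}\sigma+(1-m)\zeta_j\cos\sigma d\Big| .\]
For $\xi=\pm\beta_l$ we have $(\sigma^{-1}\sin\sigma d,\cos\sigma d)=\pm(1,-m\zeta_l)/h_l$. For $|\xi|<k$ we have $\sigma\ge\kappa$. So $q$ is uniformly bounded.

On a window $|\xi-\beta_j|\le C$ we may replace $q^2$ by $1$, with an error $o(w)$ in $\mathcal I$. To see this, note that the window has mass $O(w)$ for $\phi_\xi'(0)^2\nu(d\xi)$, by Lemma \ref{lemrho} and the change of variable below. If $\beta_l$ lies in it, then $\zeta_l-\zeta_j=O(\sqrt k)$ and $h_l/h_j\to1$, so
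\[|q(\beta_l)|=\frac{\sigma_j^2+m^2\zeta_j^2+o(k^2)}{h_jh_l}\to1 .\]
If the window meets $(-k,k)$, then $w\asymp k$, and $\zeta_j,\eta=O(\sqrt k)$ on the intersection. There $q^2=1-\cos^2\sigma d+o(1)$. By \eqref{norm}, $\phi_\xi'(0)^2\cos^2\sigma d\le m\eta/\pi=o(w)$, which proves the assertion.

For $|\xi|\le k/2$ we have $\phi_\xi'(0)^2\le Ck$ and $I(\xi-\beta_j)\le Ck^{-2}$. This region contributes $O(1)=o(w)$ to $\mathcal I$. On each of the regions $\pm\xi>k/2$ we use the variable $u=(\beta_j^2-\xi^2)/(2\beta_j)$, for which
\[\phi_\xi'(0)^2\,\nu(d\xi)=w\,\frac{\beta_j}{|\xi|}\,\rho_k(du),\qquad|\xi-\beta_j|\ge|u|/n_1 .\]
Both integrands are thus bounded by $C/(1+u^2)$. Locally uniformly in $u$, we have $\beta_j-\xi\to u$ and $\beta_j/\xi\to1$ on the positive branch, while $I(\xi-\beta_j)\to0$ on the negative branch. Lemma \ref{lemrho} now gives $\mathcal I/w\to\int I\,d\rho_\infty$. It also gives
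\[\frac{\pi^2}{w\beta_jd^3}\sum_{l\ge1}l^2\,I\Big(\frac{\pi^2(l^2-j^2)}{2\beta_jd^2}\Big)=\int I\,d\rho_k^0\to\int I\,d\rho_\infty .\]
With \eqref{sigmaj} and \eqref{Cjbis}, this proves \eqref{hf}.

The limit $\int I\,d\rho_\infty$ is finite, and it is positive if $I>0$ on $(0,\infty)$. This gives the order of the sum. The two forms of $\rho_\infty$ give the two equivalents.

Finally, \eqref{disp} implies $\sigma_N-\sigma_{N-1}\ge\pi/(2d)$, so $\zeta_j^2\ge ck$ for $j<N$. The radiating modes then lie in $u\ge\zeta_j^2/(2\beta_j)\ge c'>0$. If $\Delta=0$, this threshold tends to infinity, and $\Lambda_j/C_j\to0$. If $\Delta>0$, the measure $I\rho_\infty$ is even, so $[c',\infty)$ carries at most half of its mass. \qed

\begin{thebibliography}{99}

\bibitem{alonso} {\sc R. Alonso, L. Borcea, and J. Garnier}, {\em Wave propagation in waveguides with random boundaries}, Commun. Math. Sci., 11, pp.~233--267; arXiv:1111.1118.

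\bibitem{bachmann} {\sc S. Bachmann and W. De Roeck}, {\em From the Anderson model on a strip to the DMPK equation and random matrix theory}, J. Stat. Phys., 139 (2010); arXiv:0912.1574.

\bibitem{bonnet} {\sc A.-S. Bonnet-Ben Dhia, G. Dakhia, C. Hazard, and L. Chorfi}, {\em Diffraction by a defect in an open waveguide: a mathematical analysis based on a modal radiation condition}, SIAM J. Appl. Math., 70 (2009).

\bibitem{borcea} {\sc L. Borcea and J. Garnier}, {\em Wave propagation in randomly perturbed weakly coupled waveguides}, Multiscale Model. Simul., 18 (2020); arXiv:1812.01131.

\bibitem{dumaz} {\sc L. Dumaz, J. Garnier, and G. Lepoultier}, {\em Acoustic and geoacoustic inverse problems in randomly perturbed shallow-water environments}, J. Acoust. Soc. Am., 146 (2019); arXiv:1812.10141.

\bibitem{ethier} {\sc S. N. Ethier and T. G. Kurtz}, {\em Markov processes: characterization and convergence}, Wiley, New York, 1986.

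\bibitem{book} {\sc J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. S{\o}lna}, {\em Wave propagation and time reversal in randomly layered media}, Springer, New York, 2007.

\bibitem{garniersolna} {\sc J. Garnier and K. S{\o}lna}, {\em Effective transport equations and enhanced backscattering in random waveguides}, SIAM J. Appl. Math., 68 (2008), pp.~1574--1599.

\bibitem{gomez11} {\sc C. Gomez}, {\em Wave propagation in shallow-water acoustic random waveguides}, Commun. Math. Sci., 9 (2011), pp.~81--125.

\bibitem{gomez} {\sc C. Gomez}, {\em Wave propagation in underwater acoustic waveguides with rough boundaries}, Commun. Math. Sci., 13 (2015); arXiv:1110.3846. Section numbers refer to the arXiv version.

\bibitem{hazard} {\sc C. Hazard}, {\em On the absence of trapped modes in locally perturbed open waveguides}, IMA J. Appl. Math., 80 (2015).

\bibitem{kohler} {\sc W. Kohler and G. Papanicolaou}, {\em Wave propagation in a randomly inhomogeneous ocean}, in Wave Propagation and Underwater Acoustics, Lecture Notes in Physics 70, Springer, Berlin, 1977.

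\bibitem{kuperman} {\sc W. A. Kuperman and F. Ingenito}, {\em Attenuation of the coherent component of sound propagating in shallow water with rough boundaries}, J. Acoust. Soc. Am., 61 (1977), pp.~1178--1187.

\bibitem{kurtz} {\sc T. G. Kurtz and P. Protter}, {\em Weak limit theorems for stochastic integrals and stochastic differential equations}, Ann. Probab., 19 (1991), pp.~1035--1070.

\bibitem{kushner} {\sc H. J. Kushner}, {\em Approximation and weak convergence methods for random processes}, MIT Press, Cambridge, 1984.

\bibitem{marcuse} {\sc D. Marcuse}, {\em Theory of dielectric optical waveguides}, 2nd ed., Academic Press, New York, 1991.

\bibitem{papkohler} {\sc G. Papanicolaou and W. Kohler}, {\em Asymptotic theory of mixing stochastic ordinary differential equations}, Comm. Pure Appl. Math., 27 (1974), pp.~641--668.

\bibitem{sadel} {\sc C. Sadel and B. Vir\'ag}, {\em A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes}, Comm. Math. Phys., 343 (2016); arXiv:1411.1040.

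\bibitem{teschl} {\sc G. Teschl}, {\em Mathematical methods in quantum mechanics}, 2nd ed., American Mathematical Society, Providence, 2014.

\bibitem{valko} {\sc B. Valk\'o and B. Vir\'ag}, {\em Random Schr\"odinger operators on long boxes, noise explosion and the GOE}, Trans. Amer. Math. Soc., 366 (2014); arXiv:0912.0097.

\bibitem{wilcox} {\sc C. Wilcox}, {\em Spectral analysis of the Pekeris operator in the theory of acoustic wave propagation in shallow water}, Arch. Rational Mech. Anal., 60 (1976), pp.~259--300.

\end{thebibliography}
\end{document}
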